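\documentclass[12pt]{article}

\usepackage{amssymb, enumerate}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\fr}{fr}
\newcommand{\SOF}{\operatorname{sf}_{\mathcal{O}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\bK}{\overline{K}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{A short proof of the reduction of Donovan's conjecture for abelian defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eaton and Livesey which reduces Donovan's conjecture for abelian defect groups to bounds for blocks of quasisimple groups. The proof of the reduction does not use the classification of finite simple groups. As in their work, the conjecture follows for abelian $2$-groups.
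\end{abstract}

\section{Introduction}

Fix a prime $p$ and a $p$-modular system $(K,\cO,k)$, where $\cO$ is complete and $k$ is algebraically closed. This paper concerns the abelian case of the following problem.

\begin{con}[Donovan]
For each finite $p$-group $P$, the blocks of finite groups over $k$ whose defect groups are isomorphic to $P$ fall into finitely many Morita equivalence classes.
\end{con}

Kessar~\cite{ke04} showed that this amounts to bounding the Cartan invariants and the fields of definition of the basic algebras. The latter are measured by Galois conjugation. For a block $B$ of $\cO G$, let $B^{(p^n)}$ be the block whose idempotent in $kG$ is obtained from that of $B$ by raising each coefficient to the power $p^n$. The \emph{strong $\cO$-Frobenius number} $\SOF(B)$ of~\cite{el19a} is the least $n\geq 1$ for which some $\cO$-algebra isomorphism $B\to B^{(p^n)}$ induces the corresponding Galois conjugation of irreducible characters. Eaton and Livesey proved the next three results in~\cite{el19b}.

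\begin{thm}
\label{reduce:thm}
Let $s,c:\NN\to\NN$ be functions. Suppose that every $\cO$-block $B$ of a quasisimple group with an abelian defect group, of order $p^d$ say, has $\SOF(B)\leq s(d)$ and has no Cartan invariant greater than $c(d)$. Then Donovan's conjecture over $k$ is true for every abelian $p$-group.
\end{thm}

\begin{cor}
\label{O:cor}
Suppose that for each abelian $p$-group $P$ the $\cO$-blocks of quasisimple groups with defect group $P$ fall into finitely many Morita equivalence classes. Then Donovan's conjecture over $k$ is true for every abelian $p$-group.
\end{cor}

\begin{thm}
\label{two:thm}
Donovan's conjecture over $k$ is true for every abelian $2$-group.
\end{thm}

The proof in~\cite{el19b} starts from D\"uvel's reduction~\cite{du04} to groups with a restricted generalized Fitting subgroup. It uses Schreier's conjecture to obtain a solvable quotient, and follows strong Frobenius numbers through this quotient by the results of~\cite{el19a}. A second theorem of D\"uvel handles the Cartan invariants. Eaton, Eisele and Livesey~\cite{eel20} extended the theorem to $\cO$-blocks, with a hypothesis only on defects at most the given one; we do not reprove that refinement. The step across a normal subgroup of index $p$ was generalized in~\cite{el21}, and Farrell and Kessar~\cite{fk19} showed that the function $s$ always exists. A proof of the whole of Donovan's conjecture has recently been announced~\cite{oa26}. It is much longer, involves a detailed study of the groups of Lie type, and is not used here.

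Our proof finds the quasisimple groups among the units of the block, rather than among the subgroups of $G$. Let $B$ be quasiprimitive with abelian defect group $D$, and let $b$ be the block of the normal closure of $D$ covered by $B$. We show in Theorem~\ref{structure:thm} that $b$ is Morita equivalent to an $\cO$-free quotient of
\[
Z(b)\otimes b_1\otimes\cdots\otimes b_t,
\]
where the $b_j$ are blocks of quasisimple groups with abelian defect groups, and both $t$ and the defects are bounded in terms of $|D|$. This takes one pass along a chief series, and it bounds the dimension and the field of definition of the basic algebra at the same time. Neither of D\"uvel's theorems is needed, nor Schreier's conjecture, the theory of extensions of nilpotent blocks, or any property of strong Frobenius numbers beyond the definition. Apart from textbook results, the only input to Theorem~\ref{reduce:thm} is K\"ulshammer's general reduction~\cite{ku95} from $B$ to $b$, on which the earlier proofs also rest.

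Several ingredients are taken from earlier work. The use of Lang's theorem is Kessar's~\cite{ke04}, and the power map on class sums is from~\cite[Proposition 3.5]{el19a}. The graded central units of Lemma~\ref{unit:lem} go back to Koshitani and K\"ulshammer~\cite{kk96}, and appear over $\cO$ in~\cite{el19a}. The graded centralizer in Proposition~\ref{chief:prop} is the basic tool of Dade~\cite{da73} and K\"ulshammer~\cite{ku90}. To our knowledge Theorem~\ref{structure:thm}, and its use here, are new.

Section~\ref{frob:sec} contains the facts we need about Frobenius maps, and the statement of K\"ulshammer's theorem. The reduction is proved in Section~\ref{red:sec}. In Section~\ref{two:sec} we check its hypothesis for $p=2$ against the classification in~\cite{ekks14}.

\section{Frobenius maps and Donovan's conjecture}
\label{frob:sec}

Let $W$ be the ring of Witt vectors of $k$. Then $\cO$ is a finite extension of $W$, and the blocks of $WG$, $\cO G$ and $kG$ correspond, with the same defect groups and Cartan matrices. Let $\bK$ be an algebraic closure of $K$ and $\bO$ the integral closure of $W$ in $\bK$. This is a local ring with residue field $k$.

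The cyclotomic polynomials of $p$-power index are irreducible over the fraction field of $W$, by Eisenstein's criterion. Hence the Frobenius automorphism of $W$ extends to an automorphism $\sigma$ of $\bK$ fixing all roots of unity of $p$-power order. We fix such a $\sigma$. It preserves $\bO$, and it acts as the $p$-th power map on $k$ and on the roots of unity of order prime to $p$.

For an $\cO$-algebra $A$ we write $RA=R\otimes_\cO A$. We call $A$ an \emph{order} if it is $\cO$-free of finite rank and $\bK A$ is semisimple. The basic algebra of a block $B$ of $\cO G$ is denoted by $B^0$. Its rank is the sum of the Cartan invariants of $B$, and $B^0=iBi$ for an idempotent $i$ which may be chosen in $WG$.

\begin{defi}
A \textbf{Frobenius map of degree $n\geq 1$} on an order $A$ is a ring automorphism of $\bO A$ which acts on the scalars as $\sigma^n$. For a block $B$, we write $\fr(B)$ for the least degree of a Frobenius map on $B^0$.
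\end{defi}

Powers of Frobenius maps are Frobenius maps, and so is the tensor product of two Frobenius maps of the same degree. The number $\fr(B)$ depends only on $\bO B^0$. It is therefore a Morita invariant, and is unchanged if $\cO$ is replaced by $W$ or by any other finite extension of $W$.

\begin{lem}
\label{frob:lem}
Let $B$ be a block of $\cO G$, and let $r,n\geq 1$.
\begin{enumerate}[(i)]
\item If $B\cong B^{(p^n)}$, then $\fr(B)\leq n$. In particular $\fr(B)$ is finite and $\fr(B)\leq\SOF(B)$.
\item The order $Z(B)$ has a Frobenius map of degree $1$.
\item If an order $A$ of rank at most $r$ has a Frobenius map of degree $n$, then every $\cO$-free quotient algebra $\Lambda$ of $A$ has one of degree $n\cdot r!$.
\item As $\Lambda$ runs over the orders of rank at most $r$ with a Frobenius map of degree $n$, the algebras $k\Lambda$ fall into finitely many isomorphism classes.
\end{enumerate}
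\end{lem}

\begin{proof}
(i) Applying $\sigma^n$ to coefficients takes $i\in WG$ to a basic idempotent of $B^{(p^n)}$. This gives a $\sigma^n$-semilinear ring isomorphism from $\bO B^0$ to $\bO(B^{(p^n)})^0$. Compose it with the map induced by an $\cO$-algebra isomorphism $(B^{(p^n)})^0\to B^0$.

(ii) Let $e_\chi$, for $\chi\in\Irr(G)$, be the primitive idempotents of $Z(\bK G)$. Define a ring automorphism $F$ of $Z(\bK G)$ by $F(\sum\alpha_\chi e_\chi)=\sum\sigma(\alpha_\chi)e_\chi$. The class sum of $g\in G$ has coordinates $\alpha_\chi=|g^G|\chi(g)/\chi(1)$, and $\sigma(\chi(g))=\chi(g')$, where $g'=g_p(g_{p'})^p$. The map $g\mapsto g'$ permutes the conjugacy classes and preserves their sizes, so $F$ permutes the class sums. Thus $F$ preserves $Z(\bO G)$, and it fixes the identity of $B$.

(iii) The given map $\Phi$ extends to $\bK A$ and permutes its simple factors, of which there are at most $r$. So $\Phi^{r!}$ stabilizes every ideal of $\bK A$. Since $\Lambda$ is free, the kernel of $\bO A\to\bO\Lambda$ is the intersection of $\bO A$ with such an ideal. Hence $\Phi^{r!}$ induces an automorphism of $\bO\Lambda$.

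(iv) A Frobenius map induces a ring automorphism of $k\Lambda$ which is semilinear for $\lambda\mapsto\lambda^{p^n}$. By Lang's theorem it fixes a $k$-basis of $k\Lambda$ elementwise. The structure constants for this basis lie in $\mathbb{F}_{p^n}$.
\end{proof}

A block is \emph{quasiprimitive} if it covers only one block of each normal subgroup. By repeated Fong--Reynolds reduction, every block is Morita equivalent to a quasiprimitive block with isomorphic defect groups. The following theorem holds for arbitrary defect groups; see also~\cite[Section 4]{ei21}.

\begin{thm}[K\"ulshammer~\cite{ku95}]
\label{kuel:thm}
Let $B$ be a quasiprimitive block of $kG$ with defect group $D$, let $H=\langle D^g:g\in G\rangle$, and let $b$ be the block of $kH$ covered by $B$. Then $B$ is Morita equivalent to a crossed product of a basic algebra of $b$ with a $p'$-group whose order is bounded in terms of $D$. A given finite-dimensional $k$-algebra has, up to isomorphism, only finitely many $k$-linear crossed products with a given finite $p'$-group.
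\end{thm}

\section{The reduction to quasisimple groups}
\label{red:sec}

In this section we take $\cO=W$. We use the following standard facts, for which see~\cite{li18}.

\begin{enumerate}[(B1)]
\item If a block of $G$ with defect group $D$ covers a $G$-stable block of $N\lhd G$, then the latter has defect group $D\cap N$.
\item If $T/N$ is a $p$-group, then a $T$-stable block idempotent of $\cO N$ is a block idempotent of $\cO T$, and as such its defect groups map onto $T/N$.
\item If $Y$ is a central $p$-subgroup of $L$, then $\cO L\to k[L/Y]$ induces a bijection on block idempotents. The defect groups of a block are the preimages of those of its image.
\item A block with a central defect group has a commutative basic algebra.
\item (Brauer--Feit) A block of defect $d$ has at most $p^{2d}$ irreducible characters, and hence at most $p^{2d}$ simple modules.
\end{enumerate}

Let $B$ be a quasiprimitive block of $\cO G$ with abelian defect group $D$ of order $p^d$. For $N\lhd G$, let $e_N$ be the idempotent of the block of $\cO N$ covered by $B$. It is $G$-stable, it has defect group $D\cap N$, and $e_Ne_M=e_M$ whenever $N\leq M\lhd G$. Put
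\[
H=\langle D^g:g\in G\rangle,\qquad b=\cO He_H,\qquad \delta=d+p^{2d}.
\]

\begin{lem}
\label{unit:lem}
Let $N\lhd G$. For each $x\in D$ there is a unit $z_x$ of $Z(\cO[DN]e_N)$ lying in $\cO Nx$. Consequently $H$ acts on $\cO Ne_N$ by inner automorphisms.
\end{lem}

\begin{proof}
Write $T=DN$ and $e=e_N$. By (B2), $e$ is a block idempotent of $\cO T$. Since $ee_G=e_G$, we have $\Br_D(e)\neq 0$, so $D$ lies in a defect group $P$ of $\cO Te$. Then $\Br_{P\cap N}(e)\neq0$, which forces $P\cap N=D\cap N$ and so $P=D(P\cap N)=D$. Hence $e=\Tr_D^T(y)$ for some $y\in(\cO Te)^D$. Projecting onto $\cO N$, we may assume that $y\in(\cO Ne)^D$.

As $D$ is abelian, we may define $z_x=\Tr_D^T(yx)\in Z(\cO Te)$, and as $T/N$ is abelian, this lies in $\cO Nx$. Modulo the nilpotent ideal $J(kD)\,kN_T(D)$ of $kN_T(D)$ we have
\[
\Br_D(z_x)=\Tr_D^{N_T(D)}(\Br_D(y)x)\equiv\Tr_D^{N_T(D)}(\Br_D(y))=\Br_D(e).
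\]
So $\Br_D(z_x)$ is not nilpotent, and $z_x$ is a unit of the local ring $Z(\cO Te)$.

Now $x$ acts on $\cO Ne$ in the same way as the unit $xz_x^{-1}$ of $\cO Ne$. Therefore the kernel of $G\to\Out(\cO Ne)$ contains $D$, and so contains $H$.
\end{proof}

The next result describes what is added to the block by a single chief factor.

\begin{prop}
\label{chief:prop}
Let $M/N$ be a chief factor of $G$ with $M\leq H$, and write $[D\cap M:D\cap N]=p^m$.
\begin{enumerate}[(i)]
\item If $M/N$ is a $p$-group, then $\cO Me_M=\cO N\cdot Z(\cO Me_M)$.
\item Otherwise $\cO Me_N$ is generated by $\cO Ne_N$ and finite groups of units $L_1,\dots,L_r$, which centralize $N$ and one another. Each $L_j$ is quasisimple or a $p'$-group. The natural map $\cO L_j\to\cO Me_M$ factors through a block $b_j$ with an abelian defect group of order at most $p^\delta$. This defect group is central in $L_j$ for all but at most $m$ values of $j$.
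\end{enumerate}
\end{prop}

\begin{proof}
Put $X=M/N$ and $P=D\cap M$. In case (i), (B2) gives $e_M=e_N$ and $M=PN$. For $x\in P$ the element $z_x$ is central in $\cO Me_M$ and $xe_M\in\cO N z_x$, as required. We now assume that $X$ is not a $p$-group.

\smallskip
\emph{Step 1: the groups.} Let $Z=Z(\cO Ne_N)$, and let $C$ be the centralizer of $N$ in $\cO Me_N$. By Lemma~\ref{unit:lem}, each $g\in M$ acts on $\cO Ne_N$ as some unit $a_g$ of that algebra. Then $u_g=a_g^{-1}g$ is a unit of $C$, and $g$ acts on $C$ as $u_g$ does. Letting $g$ run over a transversal of $N$ in $M$, we have
\[
\cO Me_N=\bigoplus_g\cO N u_g,\qquad C=\bigoplus_g Zu_g .
\]
So the group $\Gamma=\bigcup_g Z^\times u_g$ of homogeneous units of $C$ is a central extension of $X$ by $Z^\times$. The preimage of $PN/N$ in $\Gamma$ is generated by $Z^\times$ and the $z_x$ for $x\in P$. It is therefore abelian.

There is a finite subgroup $L\leq\Gamma$ mapping onto $X$. Indeed, if $X$ is abelian, then $n=|X|$ is prime to $p$. By Hensel's lemma the $n$-th power map on $Z^\times$ is onto, with kernel $\mu$ of order $n$. As $n$ annihilates $H^2(X,Z^\times)$, the extension comes from $H^2(X,\mu)$, and we obtain a $p'$-group $L$. In this case we set $r=1$ and $L_1=L$. If $X$ is a direct product of nonabelian simple groups, take $L=[\Gamma,\Gamma]$. This is finite by Schur's theorem, since $Z(\Gamma)$ has finite index. It is a perfect central extension of $X$, and so a central product of quasisimple groups $L_1,\dots,L_r$ mapping onto the simple factors of $X$. In both cases $\cO Ne_N$ and $L$ generate $\cO Me_N$.

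\smallskip
\emph{Step 2: the defect group.} The centre of the group algebra $\cO L$ maps into $Z(\cO Me_N)$. So there is a unique block idempotent $f$ of $\cO L$ which acts as the identity on $\cO Me_M$. Let $Y=L\cap Z^\times$, with Sylow $p$-subgroup $Y_p$, and let $U$ be the preimage of $PN/N$ in $L$. We claim that $U$ contains a defect group of $f$.

Since $P$ is a defect group of $e_M$, we have $e_M=\Tr_{PN}^M(y)$ for some $y\in C$ fixed by $PN$. The groups $M$ and $L$ induce the same action of $X$ on $C$, so $e_M=\Tr_U^L(y)$. Now pass to $\overline{C}=C/J(Z)C$, which has dimension $|X|$ over $k$ and is spanned by the image of $L$. In $\overline{C}$ the group $Y$ acts by scalars, through a character $\lambda:Y/Y_p\to k^\times$. Comparing dimensions identifies $\overline{C}$ with the direct factor of $k[L/Y_p]$ cut out by the central idempotent belonging to $\lambda$. The image $\overline{e}_M$ of $e_M$ is nonzero, as $J(Z)C\subseteq J(C)$, and is a central idempotent. By (B3), the image $\overline{f}$ of $f$ in $k[L/Y_p]$ is a block idempotent. Since $\overline{f}\,\overline{e}_M=\overline{e}_M$, the two are equal. Thus $\overline{f}$ is a relative trace from $U/Y_p$, and the claim follows from (B3).

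\smallskip
\emph{Step 3: the bounds.} Let $\Delta\leq U$ be a defect group of $f$. It is abelian by Step~1, and its image in $X$ has order at most $p^m$. The group $Y_p$ lies in $KZ$, which by (B5) is a product of fields of total degree at most $p^{2d}$ over $K$. A primitive $p^a$-th root of unity has degree $(p-1)p^{a-1}\geq a$ over $K$, so an extension of degree $l$ contains at most $p^l$ roots of unity of $p$-power order. Hence $|Y_p|\leq p^{p^{2d}}$ and $|\Delta|\leq p^\delta$.

Let $b_j$ be the block of $\cO L_j$ covered by $f$. It is $L$-stable, so its identity acts as the identity on $\cO Me_M$, and it has defect group $\Delta\cap L_j$ by (B1). If this group is not central in $L_j$, then its image in $X$ is nontrivial. These images lie in distinct direct factors of $X$ and generate a group of order at most $p^m$. So at most $m$ of them are nontrivial.
\end{proof}

\begin{thm}
\label{structure:thm}
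There are $t\leq d$ blocks $b_1,\dots,b_t$ of quasisimple groups, with nontrivial abelian defect groups of order at most $p^\delta$, such that $b$ is Morita equivalent to an $\cO$-free quotient of $Z(b)\otimes b_1^0\otimes\cdots\otimes b_t^0$.
\end{thm}

\begin{proof}
Take a chief series of $G$ passing through $H$, and apply Proposition~\ref{chief:prop} to each factor $M/N$ below $H$. List all the resulting groups as $L_1,\dots,L_h$, with blocks $b_1,\dots,b_h$. Multiplication by $e_H$ maps each $L_j$ to $b^\times$. The images commute with one another, because the groups attached to $M/N$ centralize $\cO N$, which contains the groups attached to all lower factors. By Lemma~\ref{unit:lem}, $H$ centralizes each $Z(\cO Me_M)$, so $Z(\cO Me_M)e_H\subseteq Z(b)$. Induction along the series now shows that $b$ is generated by $Z(b)$ and the images of the $L_j$. Multiplication therefore defines a surjective homomorphism
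\[
\pi:Z(b)\otimes b_1\otimes\cdots\otimes b_h\longrightarrow b.
\]

Choose basic idempotents $i_j\in b_j$ and put $\varepsilon=\pi(1\otimes i_1\otimes\cdots\otimes i_h)$. Then $b\varepsilon b=b$, so $\Lambda=\varepsilon b\varepsilon$ is Morita equivalent to $b$, and $Z(\Lambda)=Z(b)\varepsilon$. Also $\Lambda$ is an $\cO$-free quotient of $Z(b)\otimes b_1^0\otimes\cdots\otimes b_h^0$. If $b_j$ has a central defect group, then $b_j^0$ is commutative by (B4). It then maps into $Z(\Lambda)$, and can be omitted without changing the image. The remaining $b_j$ are blocks of quasisimple groups. There are at most $d$ of them, since the numbers $m$ add up to $d$.
\end{proof}

We can now prove the reduction, under a formally weaker hypothesis than that of Theorem~\ref{reduce:thm}.

\begin{thm}
\label{fr:thm}
Suppose that, for the blocks of quasisimple groups with abelian defect groups, the number $\fr$ and the Cartan invariants are bounded in terms of the defect. Then Donovan's conjecture over $k$ is true for every abelian $p$-group.
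\end{thm}

\begin{proof}
Fix $d$. It suffices to consider quasiprimitive blocks $B$ as above. Let $s_0$ and $c_0$ bound $\fr$ and the Cartan invariants for blocks of quasisimple groups with abelian defect groups of order at most $p^\delta$.

Let $A=Z(b)\otimes b_1^0\otimes\cdots\otimes b_t^0$, and let $\Lambda$ be the quotient given by Theorem~\ref{structure:thm}. By (B5), $A$ has rank at most $r=p^{2d}(p^{4\delta}c_0)^d$. Each tensor factor has a Frobenius map of degree $s_0!$, by Lemma~\ref{frob:lem}(ii) and the choice of $s_0$, and hence so does $A$. By Lemma~\ref{frob:lem}(iii), $\Lambda$ has a Frobenius map of degree $s_0!\,r!$. By Lemma~\ref{frob:lem}(iv) there are only finitely many possibilities for $k\Lambda$, and so for the basic algebra of $kb$. Theorem~\ref{kuel:thm} now leaves finitely many Morita equivalence classes for $kB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduce:thm} and Corollary~\ref{O:cor}]
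The hypothesis of Theorem~\ref{fr:thm} does not depend on the choice of $\cO$. It follows from that of Theorem~\ref{reduce:thm} by Lemma~\ref{frob:lem}(i). It follows from that of Corollary~\ref{O:cor} because $\fr$ and the Cartan matrix are Morita invariants.
\end{proof}

\section{Abelian $2$-groups}
\label{two:sec}

Now let $p=2$. Enlarging $\cO$ changes neither $\fr$ nor the Cartan invariants, so we may take $\cO$ large enough for whichever groups are being considered. We follow~\cite{el19b} in appealing to the next theorem, which depends on the classification of finite simple groups.

\begin{thm}[{\cite[Theorem 6.1]{ekks14}}]
\label{ekks:thm}
A $2$-block $B$ of a quasisimple group $G$ with abelian defect group $D$ is of at least one of the following kinds.
\begin{enumerate}[(i)]
\item It is the principal block, and $G/Z(G)$ is $SL_2(2^a)$, $J_1$ or a simple Ree group ${}^2G_2(q)$.
\item It is a block of $Co_3$.
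\item It is covered by a nilpotent block of a group containing $G$ as a normal subgroup.
\item It is Morita equivalent to $\cO Q\otimes B_1$, where $B_1$ is a block with Klein four defect groups and $D\cong Q\times C_2\times C_2$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{two:thm}]
We fix $D$ and verify the hypothesis of Theorem~\ref{fr:thm}.

If $B$ is the principal block of a Ree group, then $B=B^{(2)}$, so $\fr(B)=1$, and the Cartan matrix is independent of $q$ by~\cite{lm80}. These groups have trivial Schur multiplier. The rest of (i) and (ii) involves finitely many groups, since $2^a\leq|D|$.

In (iii), $B$ is Morita equivalent to a block with normal defect group $D$ by~\cite{pu11}. By~\cite{ku85} it is then Morita equivalent to a twisted group algebra $\cO_\alpha(D\rtimes E)$, where $E\leq\Aut(D)$ has odd order and $\alpha$ lies in the finite group $H^2(E,k^\times)$. In (iv), $B_1$ is Morita equivalent to $\cO[C_2\times C_2]$, $\cO A_4$ or the principal block of $\cO A_5$, by~\cite{li94}. So these two cases contribute finitely many Morita equivalence classes. Hence $\fr(B)$ and the Cartan invariants are bounded in terms of $D$.
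\end{proof}

\end{document}
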